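\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\res}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TS}{TS}

\begin{document}

\title{Newman--Penrose constants in higher dimensions}
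\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In four dimensions, the vacuum Einstein equations admit ten quantities at null infinity that stay constant in the presence of radiation, the Newman--Penrose constants. We show that such constants exist in every spacetime dimension $d\geq5$ except $d=6$. They are indexed by polynomial Weyl tensors on Minkowski space, of degree at most $d-5$ if $d$ is odd and at most $(d-8)/2$ if $d$ is even. In even dimensions they generate all conserved quantities of the asymptotic Einstein equations that involve finitely many orders of the expansion. In particular, there is none in dimension six.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Null infinity is where the radiation emitted by an isolated gravitating system is recorded. The familiar charges attached to its cuts, the Bondi energy-momentum and the angular momentum, change when radiation passes \cite{BBM,Sachs}. Newman and Penrose \cite{NP1,NP2} discovered that, in four dimensions, there are also ten quantities that do not change at all. They are the quadrupole moments of the $r^{-4}$ term of the metric induced on an outgoing null cone. The linearized equations have an infinite hierarchy of such constants, and Newman and Penrose found that its first member survives in the nonlinear theory.

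These constants have been extended to the Einstein--Maxwell equations \cite{ENP}, derived from Green's identity \cite{Goldberg}, related to obstructions to characteristic gluing \cite{Aretakis} and to celestial charges \cite{Geiller}, and given a covariant form \cite{Schneider}. The nonlinear conservation law rests on the conformal invariance of the spin-two field equation, which is special to dimension four.

In dimension $d>4$, the asymptotic form of the Einstein equations is well understood. In even dimensions one can work with a smooth conformal boundary \cite{AC,HI}. In odd dimensions this fails \cite{HW}, and one uses expansions with half-integer powers \cite{SW,TKS}. To our knowledge, it was not known in any dimension $d>4$ whether the nonlinear equations have an analogue of the Newman--Penrose constants. For a scalar field, an obstruction to the four-dimensional construction is found in \cite[Section~5.3]{CPSS}, and Luk and Oh \cite{LO} have shown that conservation laws of this kind are in general broken by nonlinearities and by time-dependent backgrounds. The faster decay of radiation in higher dimensions does not help. Quadratic terms enter the metric at order $r^{2-d}$, while the first linear constants sit at order $r^{-d}$.

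\subsection{Statement of results}

The purpose of this paper is to decide this question in every dimension. We write $m=d-2$ and $p=m/2$, and consider vacuum metrics in Bondi gauge,
\begin{equation}\label{eqBondi}
g=-e^{2\beta}F\,du^2-2e^{2\beta}du\,dr+r^2\gamma_{AB}(dx^A-U^Adu)(dx^B-U^Bdu).
\end{equation}
Here $\gamma=\sigma\exp\chi$, where $\sigma$ is the round metric of $\bS^m$ and
\[
\chi=\sum_{j\geq p}\chi_j(u,x)\,r^{-j}
\]
is trace-free. The \emph{data} on a cut $u=\mathrm{const}$ are the tensors $\chi_j$ together with the mass and angular momentum aspects. The \emph{news} $\partial_u\chi_p$ is free. A \emph{conserved quantity} is a smooth function of $u$ and finitely many of the data which is constant along every solution, whatever the news. Precise definitions are given in Section~\ref{secPrelim}.

Let $\cW_l$ be the space of \emph{polynomial Weyl tensors} of degree $l$. These are the $4$-tensors on $\bR^{d-1,1}$ whose entries are homogeneous polynomials of degree $l$, which have the algebraic symmetries of a Weyl tensor, and which satisfy the differential Bianchi identity. Identify $\bS^m$ with the section $t=1$ of the light cone, and let $e_+$ be the position vector along this section. For $W\in\cW_l$ we set
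\[
w=W(e_+,\cdot,e_+,\cdot)|_{T\bS^m},\qquad
\Phi_W(\chi)=\int_{\bS^m}\langle w,\chi\rangle\,d\mu^\sigma .
\]
These linear forms are the \emph{Weyl masses}, introduced by Cortier, Dahl and Gicquaud \cite{CDG} for asymptotically hyperbolic metrics. Finally, let
\[
l_*=\begin{cases} d-5&\text{if $d$ is odd},\\ (d-8)/2&\text{if $d$ is even}.\end{cases}
\]

\begin{theorem}\label{thmExistence}
Let $d\geq5$ and $0\leq l\leq l_*$. For every $W\in\cW_l$ there is a conserved quantity $Q_W$, linear in $W$ and polynomial in $u$ and the data, such that
\[
Q_W|_{u=0}=\Phi_W(\chi_{d+l})+B_W,
\]
where $B_W$ is a continuous quadratic form in the $\chi_j$ with $j\leq d+l-p$. If $w$ is a tensor harmonic of degree $l+2$, and in particular if $l=0$, then $Q_W$ has no explicit dependence on $u$.
\end{theorem}

Thus, for each tensor harmonic $w$ of degree $\ell$ with $2\leq\ell\leq l_*+2$, the moment $\int\langle w,\chi_{d-2+\ell}\rangle$ plus a quadratic correction takes the same value on all cuts. The case $l=0$ is the direct analogue of the ten classical constants. It gives $35$ constants for $d=5$ and $300$ for $d=8$. The remaining $Q_W$ contain $u$ explicitly, as the center of mass does in mechanics.

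In even dimensions the list is complete.

\begin{theorem}\label{thmClassification}
Let $d\geq6$ be even. Every conserved quantity is a smooth function of the $Q_W$ with $W\in\cW_0\oplus\dots\oplus\cW_{l_*}$. In particular, for $d=6$ every conserved quantity is a constant function.
\end{theorem}

Both theorems concern formal expansions at null infinity. Theorem~\ref{thmExistence} therefore applies to every vacuum spacetime having such an expansion. Theorem~\ref{thmClassification} describes the conservation laws that follow from the asymptotic equations; we do not discuss the realization of a formal solution by a spacetime. We do not claim that the list is complete in odd dimensions.

To construct $Q_W$ we pair the Einstein equations with a linearized solution, as Goldberg \cite{Goldberg} did in flat space. We choose this solution to be polynomial and take a residue at $r=\infty$. The main point is that the quadratic part of the resulting flux is always a total derivative. For the classification we vary the news, as in the work of Chru\'sciel, Jezierski and MacCallum on the Bondi mass \cite{CJM}, and compute Lie brackets of the resulting vector fields. The product of the mass aspect and the radiation field destroys all constants at order $r^{-3p}$; compare \cite{LO}. For $d=6$ this is exactly the order of the first constants. Higher orders are then excluded by Lorentz covariance.

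\subsection{Outline of the paper}

Section~\ref{secPrelim} describes the asymptotic Einstein equations as an evolution system for the data. Theorem~\ref{thmExistence} is proved in Section~\ref{secConstruction}. In Section~\ref{secLorentz} we let the Lorentz group act on conserved quantities, and in Section~\ref{secClassification} we prove Theorem~\ref{thmClassification}. Appendix~\ref{secSpectrum} contains the spectrum of the linearized evolution operator.

\section{Preliminaries and basic definitions}\label{secPrelim}

Throughout, $d\geq5$. A dot denotes $\partial_u$. The operators $D$, $\Delta=D^AD_A$ and $\divg$, and the trace-free symmetric part $\TS$, refer to $\sigma$ unless another metric is indicated. We denote by $\Gamma$ the Fr\'echet space of smooth trace-free symmetric $2$-tensors on $\bS^m$. The Minkowski metric is $\eta=-du^2-2\,du\,dr+r^2\sigma$, with Cartesian coordinates $X=(t,X^i)=(u+r,rx^i)$.

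\subsection{Bondi expansions}

Let $\mathcal J=\{p,p+1,\dots\}$ if $d$ is even, and $\mathcal J=\{p,p+1,\dots\}\cup\{m,m+1,\dots\}$ if $d$ is odd.

\begin{definition}
A \emph{solution} on an interval is a formal metric \eqref{eqBondi} with $\Ric(g)=0$, where
\[
\chi=\sum\chi_jr^{-j},\quad \beta=\sum\beta_jr^{-j},\quad U=\sum U_jr^{-j-1},\quad F=1+\sum F_jr^{-j}.
\]
The coefficients are smooth in $(u,x)$ and the sums run over $\mathcal J$, except that $F$ may also contain the power $r^{1-m}$ when $d$ is odd. We put $C=\chi_p$. The \emph{mass aspect} is $M=-F_{m-1}$, and the \emph{angular momentum aspect} $N$ is the coefficient of $r^{-m}$ in $r^2e^{-2\beta}\gamma(\partial_rU,\cdot)$.
\end{definition}

\begin{remark}
For odd $d$, lower integer powers are allowed in \cite{TKS}. The corresponding $\chi_j$ satisfy homogeneous linear equations, so they vanish on all cuts if they vanish on one. We assume that they vanish.
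\end{remark}

We give \emph{weight} $j$ to $\chi_j,\beta_j,U_j,F_j$, weight $1$ to $u$ and weight $-1$ to $\partial_u$. Thus $M$ has weight $m-1$ and $N$ has weight $m$. By scale invariance, each coefficient of the Einstein equations is homogeneous for this grading.

\subsection{Tensor harmonics and Weyl masses}

The space $\Gamma$ is the completed orthogonal sum of spaces $\mathsf S_\ell$, $\mathsf V_\ell$, $\mathsf T_\ell$ with $\ell\geq2$, see \cite{RO}. They consist, respectively, of trace-free Hessians of functions, of symmetrized derivatives of divergence-free vector fields, and of divergence-free tensors. As representations of $O(m+1)$ they correspond to the Young diagrams $(\ell)$, $(\ell,1)$ and $(\ell,2)$. The elements of $\mathsf S_\ell\oplus\mathsf V_\ell\oplus\mathsf T_\ell$ are the \emph{harmonics of degree $\ell$}.

For $A$ in the orthochronous Lorentz group $O_\uparrow(d-1,1)$, write $A(1,x)=\kappa(x)(1,\bar Ax)$. We let $A$ act on a tensor of weight $j$ by
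\begin{equation}\label{eqAction}
A\cdot\chi_j=\bar A_*(\kappa^{j-2}\chi_j).
\end{equation}
We need the following results from \cite[Section~4 and Appendix~A]{CDG}.

\begin{proposition}[\cite{CDG}]\label{propWeyl}
The representation $\cW_l$ of $O_\uparrow(d-1,1)$ is irreducible. Its restriction to $O(m+1)$ is the sum of the diagrams $(\ell)$, $(\ell,1)$, $(\ell,2)$ with $2\leq\ell\leq l+2$. The pairing $\Phi$ is non-zero, and $\Phi_{A_*W}(A\cdot\chi_{d+l})=\Phi_W(\chi_{d+l})$.
\end{proposition}

It follows that $W\mapsto w$ is an isomorphism from $\cW_l$ onto the sum of the harmonics of degree at most $l+2$.

\subsection{The Einstein equations}

We recall the equations in Bondi gauge from \cite[Sections~II and~III]{TKS} and \cite{CCG2,CCG3}. The equations $R_{rr}=0$, $R_{rA}=0$ and $\gamma^{AB}R_{AB}=0$ read
\begin{gather}
\partial_r\beta=\frac{r}{8m}|\partial_r\gamma|^2_\gamma,\label{eqBeta}\\
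\partial_r\big(r^{m+2}e^{-2\beta}\gamma(\partial_rU,\cdot)\big)=2r^{2m}\partial_r(r^{-m}D\beta)-r^m\divg_\gamma\partial_r\gamma,\label{eqU}\\
\begin{split}
m\,r^{2-m}\partial_r(r^{m-1}F)={}&e^{2\beta}\big(\mathrm{Scal}_\gamma-2\Delta_\gamma\beta-2|D\beta|_\gamma^2\big)\\
&+r^{2-2m}\divg\partial_r(r^{2m}U)-\tfrac12r^4e^{-2\beta}|\partial_rU|^2_\gamma .
\end{split}\label{eqF}
\end{gather}
The trace-free part of $R_{AB}=0$ is
\begin{multline}\label{eqEvol}
\TS_\gamma\Big[r^{2-p}\partial_r(r^p\dot\gamma)-r^2\dot\gamma\gamma^{-1}\partial_r\gamma
-\tfrac12r^{2-m}\partial_r(r^mF\partial_r\gamma)+\tfrac12r^2F\,\partial_r\gamma\,\gamma^{-1}\partial_r\gamma\\
+e^{2\beta}\Ric_\gamma-2e^\beta\mathrm{Hess}_\gamma e^\beta+r^{2-m}\gamma_{CA}D^\gamma_B\partial_r(r^mU^C)+\cdots\Big]=0 .
\end{multline}
The omitted terms are at least quadratic in $(U,\partial_r\gamma)$, and contain neither $F$ nor a $u$-derivative.

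We also need to know where $u$-derivatives occur in the Ricci tensor. The following is read off from the same formulas.
\begin{enumerate}
\item[(R1)] There are none in $R_{rr}$ and $R_{rA}$, and at most one in each term of $R_{ur}$, $R_{uA}$ and $R_{AB}$. The terms of $R_{uu}$ with two of them add up to $-\frac14|\dot\gamma|_\gamma^2$.
\item[(R2)] In $R_{AB}$, the terms with a $u$-derivative involve only $\gamma$ and $\beta$. They are $e^{-2\beta}$ times the symmetric part of the first two terms of \eqref{eqEvol}.
\item[(R3)] In $R_{uA}+U^BR_{AB}$, up to terms containing both $\beta$ and $\dot\gamma$, the terms with a $u$-derivative are
\[
\tfrac12\divg_\gamma\dot\gamma-\tfrac12\partial_u\big(r^2e^{-2\beta}\gamma(\partial_rU,\cdot)\big)-D\dot\beta .
\]
\end{enumerate}

The linearization of \eqref{eqEvol} will involve the operators on $\Gamma$
\[
\cL_j=\tfrac12\big(2+j(m-1-j)-\Delta\big)+\frac{m}{(j+1)(m-j)}\TS D\divg,\qquad j\geq p,\ j\neq m.
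\]
The next lemma is proved in Appendix~\ref{secSpectrum}.

\begin{lemma}\label{lmSpectrum}
\begin{enumerate}
\item If $j$ is not an integer, or if $j\leq m-3$, then $\cL_j$ is an automorphism of $\Gamma$.
\item For even $d$, the range of $\cL_{m-2}$ is $\ker(\divg\divg)$, and $\cL_{m-1}$ maps this space onto $\ker\divg$.
\item For an integer $j\geq m+1$, the operator $\cL_j$ is self-adjoint and preserves degrees. It vanishes on the harmonics of degree $j+1-m$ and is invertible on their orthogonal complement.
\end{enumerate}
\end{lemma}

\subsection{Data and conserved quantities}

Let $\cX$ be the space of \emph{data} $z=((\chi_j)_{j\in\mathcal J},M,N)$ subject to
\begin{equation}\label{eqConstraints}
\divg\divg\chi_{m-1}=0,\qquad\divg\chi_m=0,
\end{equation}
where $\chi_{m-1}=0$ for odd $d$. We denote by $\cX_j$ its component of weight $j$. For a function $f$ on $\bS^m$, let $E_f$ be the constant vector field on $\cX$ that adds $f$ to $M$.

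\begin{proposition}\label{propHierarchy}
The data of a solution lie in $\cX$. They determine the coefficients of $\beta$, $U$ and $F$ polynomially, and $M$ enters only $F_{m-1}$. Given data on one cut and any smooth $C(u)$ compatible with them, there is a unique solution. Its data satisfy
\begin{equation}\label{eqSystem}
\dot z=\mathcal A(z)+Z_{\dot C}(z)-\frac1{2m}E_{|\dot C|^2},
\end{equation}
where $\mathcal A$ and $Z_\psi$ are polynomial vector fields and $Z_\psi$ is linear in $\psi\in\Gamma$. Their $\cX_j$-components have weights $j-1$ and $j-p$ in $z$, respectively. Moreover:
\begin{enumerate}
\item The linear parts of the equations for the $\chi_j$ are
\begin{align}
(j+1-p)\dot\chi_{j+1}&=\cL_j\chi_j\qquad(j\neq m),\label{eqLinear}\\
(p+1)\dot\chi_{m+1}&=\tfrac12(2-m-\Delta)\chi_m+\tfrac1{m+1}\TS DN.\label{eqLinearN}
\end{align}
\item If $j<m$, or if $j<3p$ is not an integer, then $\beta_j=0$ and $U_j$, $F_j$ are linear in $\chi_j$, with the exception of $F_{m-1}=-M$. For these $j$ and for $j=m$, the equation for $\dot\chi_j$ has no nonlinear terms.
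\item $M$ does not occur in $\dot\chi_j$ for $j<3p$. It occurs in $\dot\chi_{3p}$ only through the term $\frac p4MC$.
\item The $C$-component of $Z_\psi$ is $\psi$, its $\chi_m$-component is $0$, and its $N$-component is
\[
\tfrac12\divg[\psi,C]-\tfrac12\langle\psi,DC\rangle+\tfrac18D\langle\psi,C\rangle .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Equation \eqref{eqBeta} determines $\beta$, with leading coefficient $\beta_m=-|C|^2/32$. Equation \eqref{eqU} determines $U$ up to $N$, provided its right-hand side has no $r^{-1}$ term. For any derivative $\partial$ we have
\begin{equation}\label{eqLog}
\gamma^{-1}\partial\gamma=\partial\chi+\tfrac12[\partial\chi,\chi]+\cdots .
\end{equation}
Also, for a $\gamma$-symmetric endomorphism $K$,
\[
(\divg_\gamma K)_A=D_BK^B{}_A-\tfrac12K^{BC}D_A\gamma_{BC}.
\]
Hence the coefficient of $r^{-1}$ is
\[
-4m\,D\beta_m+m\divg\chi_m-\tfrac p4D|C|^2=m\divg\chi_m .
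\]
Next, \eqref{eqF} determines $F$ up to $M$, provided its right-hand side has no $r^{1-m}$ term. For $j\neq m$, the linear parts of \eqref{eqU} and \eqref{eqF} are
\begin{equation}\label{eqLinearUF}
U_j=-\frac{j\,\divg\chi_j}{(j+1)(m-j)},\qquad
(m-1-j)F_j=\frac{(1-j)\divg\divg\chi_j}{(j+1)(m-j)},
\end{equation}
apart from terms in $\beta_j$, which is itself nonlinear in the data. Nonlinear terms in these equations have weight at least $m$. This gives \eqref{eqConstraints} and the assertions on $\beta$, $U$ and $F$.

Equation \eqref{eqEvol} determines $\dot\chi_{j+1}$ recursively, as an affine function of $\dot C$. The linearization of $\TS_\gamma\Ric_\gamma$ is $-\frac12\Delta+1+\TS D\divg$. So the linear part of \eqref{eqEvol} is
\[
(j+1-p)\dot\chi_{j+1}=\Big(\tfrac12\big(2+j(m-1-j)-\Delta\big)+\TS D\divg\Big)\chi_j+(m-1-j)\TS DU_j .
\]
Inserting \eqref{eqLinearUF}, or $N=-(m+1)U_m$ when $j=m$, proves (1).

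The only nonlinear terms of weight less than $m$ come from the first two terms of \eqref{eqEvol} with $\chi=Cr^{-p}$. Their quadratic part is the symmetric part of $\chi\,r^{2-p}\partial_r(r^p\dot\chi)$, which vanishes for this $\chi$. For odd $d$, a nonlinear term of non-integer weight contains a factor of integer weight. Its weight is therefore at least $3p$ in \eqref{eqBeta}--\eqref{eqF}, and at least $3p-1$ in \eqref{eqEvol}. This proves (2). By Lemma~\ref{lmSpectrum}(2), the conditions \eqref{eqConstraints} are preserved by the evolution.

The first occurrence of $M$ in \eqref{eqEvol} is the term $\frac12p^2MC\,r^{1-3p}$. At that order the first term contributes $-2p\,\dot\chi_{3p}$, and (3) follows.

When \eqref{eqBeta}--\eqref{eqEvol} hold, the contracted Bianchi identity shows, as in \cite{BBM,Sachs}, that the remaining equations reduce to the vanishing of the coefficients of $r^{-m}$ in $R_{uA}$ and $R_{uu}$. These have weights $m-1$ and $m-2$, so their nonlinear terms contain $u$-derivatives. By (R3),
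\[
\dot N=(\divg_\gamma\dot\gamma)_m-2D\dot\beta_m+\text{linear terms},
\]
where the subscript denotes the coefficient of $r^{-m}$. Together with \eqref{eqLog} this gives (4). The second equation is the mass loss formula $\dot M=-\frac1{2m}|\dot C|^2+\text{linear terms}$, see \cite[(43)]{TKS}.

The system \eqref{eqSystem} is triangular for the weight, so it is solved by successive integrations.
\end{proof}

\begin{definition}
A \emph{conserved quantity of order $J$} is a smooth function $Q$ on $\bR\times\prod_{j\leq J}\cX_j$ such that $Q(u,z(u))$ is constant along every solution. Smooth means that all iterated directional derivatives exist and are jointly continuous.
\end{definition}

\section{Construction of the conserved quantities}\label{secConstruction}

In this section we prove Theorem~\ref{thmExistence}. We first show that products of free waves have no residue at null infinity after integration in $u$. We then express the derivative of a Weyl mass as such a residue.

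\subsection{Residues of free waves}

Let $f$ be a formal series in $r^{-1/2}$ with finitely many positive powers of $r$. We write $\res f(u)$ for the integral over $\bS^m$ of the coefficient of $r^{-m-1}$ in $f$. For a vector field $Y$ we have
\[
r^m\divg_\eta Y=\partial_u(r^mY^u)+\partial_r(r^mY^r)+D_A(r^mY^A),
\]
and therefore
\begin{equation}\label{eqResDiv}
\res{\divg_\eta Y}=\frac d{du}\res{Y^u}.
\end{equation}
When the coefficients of $f$ are Schwartz functions of $u$, we set $I(f)=\int_\bR\res f\,du$. By \eqref{eqResDiv}, $I$ vanishes on divergences.

Let $\cS_0$ be the space of functions, or tensor fields, that are smooth on the sphere and Schwartz in $u$, and all of whose moments in $u$ vanish. It is stable under multiplication by $u$, and $\partial_u$ is bijective on it. Let $\cH$ be the space of formal solutions
\[
\phi=\phi_pr^{-p}+\phi_{p+1}r^{-p-1}+\cdots
\]
of $\Box\phi=0$ with coefficients in $\cS_0$. The wave equation reads
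\[
2(j+1-p)\dot\phi_{j+1}=\big(j(m-1-j)-\Delta\big)\phi_j,
\]
so $\phi_p\in\cS_0$ can be prescribed freely. The space $\cH$ is stable under the Cartesian derivatives, under $\partial_t^{-1}$, and under the boosts $K_i=X^i\partial_t+t\partial_i$. For the boosts, note that the two terms of order $r^{1-p}$ cancel.

\begin{lemma}\label{lmWaves}
If $\phi,\psi\in\cH$ and $P$ is a polynomial on Minkowski space, then $I(P\phi\psi)=0$.
\end{lemma}

\begin{proof}
We have
\[
X^i\phi=K_i\partial_t^{-1}\phi-t\,\partial_i\partial_t^{-1}\phi\in\cH+t\cH .
\]
It is thus enough to treat $P=t^s$. Put $\phi'=\partial_t^{-1}\phi$, $\psi'=\partial_t^{-1}\psi$ and $e=\phi\psi+\partial_i\phi'\partial_i\psi'$. Conservation of energy reads $\partial_te=\partial_iY^i$ with $Y^i=\phi\,\partial_i\psi'+\psi\,\partial_i\phi'$. Hence
\[
(s+1)t^se=\partial_t(t^{s+1}e)-\partial_i(t^{s+1}Y^i),
\]
and $I(t^se)=0$. On the other hand, $2\phi\psi=e-\frac12\Box(\phi'\psi')$. Integrating by parts gives
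\[
I(t^s\phi\psi)=\tfrac14s(s-1)\,I(t^{s-2}\phi'\psi'),
\]
and the lemma follows by induction on $s$.
\end{proof}

\subsection{The flux of a Weyl mass}

Write $\Ric(\eta+\epsilon h)=\epsilon\Ric'(h)+\epsilon^2\Ric''(h)+\cdots$. The part of $g-\eta$ that is linear in the fields $(\chi,\beta,U,F-1)$ is
\begin{equation}\label{eqLinearMetric}
h=-(2\beta+F-1)du^2-4\beta\,du\,dr-2r^2U_A\,dx^Adu+r^2\chi_{AB}\,dx^Adx^B .
\end{equation}
Thus $\Ric(g)=\Ric'(h)+\cN$, where $\cN$ is the sum of the terms of degree at least two in these fields. The quadratic part of $\cN$ is $\cN_2=\Ric''(h)+\Ric'(h_2)$, where $h_2$ is the quadratic part of $g$.

Fix $W\in\cW_l$ and set
\[
k_{\mu\nu}=W_{\mu\alpha\nu\beta}X^\alpha X^\beta .
\]
The Bianchi identity implies that $W$ is divergence-free and that $\Box W=0$. Hence $k$ is trace-free and divergence-free, $\Box k=0$, and $k(X,\cdot)=0$. Consequently, for every symmetric tensor $h$,
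\begin{equation}\label{eqGreen}
k\cdot\Ric'(h)=\divg_\eta\omega,
\end{equation}
where
\[
\omega^\alpha=k^{\alpha\nu}\nabla^\beta h_{\beta\nu}-\tfrac12k^{\alpha\nu}\nabla_\nu\tr h-\tfrac12k^{\mu\nu}\nabla^\alpha h_{\mu\nu}+\tfrac12h_{\mu\nu}\nabla^\alpha k^{\mu\nu}.
\]
Since $X=u\partial_u+r\partial_r$ and $\nabla u=-\partial_r$, the relation $k(X,\cdot)=0$ also shows that
\begin{equation}\label{eqDivisible}
k^{ur}\text{ and }k^{uA}\text{ are divisible by }u,\qquad k^{uu}\text{ is divisible by }u^2 .
\end{equation}

\begin{lemma}\label{lmFlux}
Let $h$ be given by \eqref{eqLinearMetric} for a solution $g$. Then $\res{\omega^u}$ is a polynomial of weight $d+l$ in $u$ and the data, and
\[
\frac d{du}\res{\omega^u}=-\res{k\cdot\cN},\qquad
\res{\omega^u}\big|_{u=0}=-\tfrac12(m+2l+4)\,\Phi_W(\chi_{d+l}).
\]
\end{lemma}

\begin{proof}
The first identity follows from \eqref{eqResDiv}, \eqref{eqGreen} and $\Ric(g)=0$.

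We have $\nabla^u=-\nabla_r$, $h_{rr}=h_{rA}=0$ and $\tr h=4\beta$. The only $u$-derivatives in $\omega^u$ are therefore $2k^{uu}\dot\beta$ and $-2k^{uu}\dot\beta$, which cancel. So $\res{\omega^u}$ is a polynomial in $u$ and the data.

On the cone $u=0$ we have $k^{u\nu}=0$, and the components of $k$ in an orthonormal frame of the spheres are $r^{l+2}w$. Hence
\[
\omega^u=\tfrac12\big(r^{l+2}\langle w,\partial_r\chi\rangle-(l+2)r^{l+1}\langle w,\chi\rangle\big).
\]
The coefficient of $r^{-m-1}$ comes from $\chi_{m+l+2}=\chi_{d+l}$, and has the stated value.
\end{proof}

We now identify the coefficients on which the flux $\res{k\cdot\cN}$ depends. Put
\[
j_*=\begin{cases}3p-1&\text{if $d$ is odd},\\ m-2&\text{if $d$ is even},\end{cases}
\qquad \nu=j_*-p,\qquad y=\chi_{j_*}.
\]
By Proposition~\ref{propHierarchy}(1),(2) and Lemma~\ref{lmSpectrum}(1), there are automorphisms $\Lambda_j$ of $\Gamma$ such that
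\begin{equation}\label{eqFlat}
\chi_j=\Lambda_j\,\partial_u^{\,j_*-j}y\qquad(j=p,p+1,\dots,j_*).
\end{equation}
Conversely, every smooth $y(u)$ arises from a solution. One defines $C(u)$ and the initial values of these $\chi_j$ by \eqref{eqFlat}.

\begin{lemma}\label{lmCount}
Let $l\leq l_*$. There are a continuous bilinear form $b$, and a continuous quadratic form $\rho$ in $(y,\dot y,\dots,\partial_u^{\nu+1}y)$ with coefficients polynomial in $u$, such that every solution satisfies
\[
\res{k\cdot\cN}=\frac d{du}\,b(C,\chi_{m-1})+\rho .
\]
The same formula holds for $\res{k\cdot\cN_2}$ on solutions of the linearized equations of the form \eqref{eqLinearMetric} with exponents $p,p+1,\dots$.
\end{lemma}

\begin{proof}
Consider a monomial of $\res{k\cdot\cN}$. Suppose that it contains the power $u^a$, a total of $c$ derivatives in $u$, and two or more factors among the $\chi_j,\beta_j,U_j,F_j$, whose weights add up to $\Sigma$. By homogeneity,
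\[
\Sigma=m+l+1+c-a .
\]
By (R1) and \eqref{eqDivisible} we have $c\leq a$, except possibly for monomials coming from $R_{AB}$ with $c=1$ and $a=0$. We call these \emph{exceptional}. By (R2) they have only factors $\chi_j$ and $\beta_j$. By (R1), no factor of any monomial carries two $u$-derivatives.

Suppose that $d$ is even, so that $l\leq p-3$. Then $\Sigma\leq3p-2$, or $\Sigma\leq3p-1$ for exceptional monomials. There are thus exactly two factors. Both have weight at most $m-2$, except in exceptional monomials formed from $C$ and $\chi_{m-1}$. Such a monomial is of the form $b'(\dot C,\chi_{m-1})$ or $b'(C,\dot\chi_{m-1})$. Up to the derivative of $b'(C,\chi_{m-1})$, it is a multiple of $b'(C,\cL_{m-2}\chi_{m-2})$.

Suppose that $d$ is odd, so that $l\leq m-3$. Then $\Sigma\leq2m-2$, or $\Sigma\leq2m-1$ for exceptional monomials. Since $\Sigma$ is an integer, the number of factors of non-integer weight is even. Every factor of integer weight has weight at least $m$, except $M$. So a monomial either has exactly two factors, of non-integer weights at most $3p-1$, or is quadratic in $M$.

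The terms quadratic in $M$ can be computed on the Kerr--Schild metric $\eta+H\,du^2$ with $H=Mr^{1-m}$. For such a metric $R^\mu{}_\nu$ is linear in $H$ \cite{GG}. Lowering the index adds the term $H\,du\otimes R^u{}_\nu\,dx^\nu$. But $R^u{}_\nu\,dx^\nu$ is a multiple of $r^{-m}\partial_r(r^m\partial_rH)\,du=0$. Hence there are no such terms, and we take $b=0$.

In both cases, Proposition~\ref{propHierarchy}(2) and \eqref{eqFlat} express the remaining factors linearly in $y,\dots,\partial_u^{\nu+1}y$. The relations used to do so are linear, so they also hold for linearized solutions.
\end{proof}

\subsection{The flux is a total derivative}

\begin{lemma}\label{lmVanishing}
For every $\Gamma$-valued $y\in\cS_0$ we have $\int_\bR\rho\,du=0$.
\end{lemma}

\begin{proof}
Let $C=\Lambda_p\partial_u^\nu y$, and let $\phi_{ij}\in\cH$ have as leading coefficients the Cartesian components of $C$. On $\cH$, the operator
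\[
\Pi_{ij}=\delta_{ij}-\partial_t^{-2}\partial_i\partial_j
\]
is a projection with $\partial_i\Pi_{ij}=0$ and $\tr\Pi=m$. Hence
\[
h'_{ij}=\Big(\Pi_{ia}\Pi_{jb}-\tfrac1m\Pi_{ij}\Pi_{ab}\Big)\phi_{ab},\qquad h'_{t\mu}=0,
\]
is trace-free and divergence-free with components in $\cH$. In particular $\Ric'(h')=0$. At leading order $\Pi_{ij}$ is $\delta_{ij}-x_ix_j$, so the leading coefficient of $h'$ is $C$. The Cartesian components of $\Ric''(h')$ are sums of products of two elements of $\cH$, so Lemma~\ref{lmWaves} gives
\[
I(k\cdot\Ric''(h'))=0 .
\]

We now bring $h'$ into Bondi gauge. The tensor $h=h'+\mathrm{Lie}_\xi\eta$ has the form \eqref{eqLinearMetric} if
\begin{gather*}
2\partial_r\xi_r=-h'_{rr},\qquad r^2\partial_r(r^{-2}\xi_A)+D_A\xi_r=-h'_{rA},\\
2D^A\xi_A+2mr\,(\xi_r-\xi_u)=-\sigma^{AB}h'_{AB}.
\end{gather*}
Since $C$ is tangential and trace-free, these equations have a series solution $\xi$ with coefficients in $\cS_0$ and Cartesian components $O(r^{-p})$. Then $r^{-2}(\mathrm{Lie}_\xi\eta)_{AB}=O(r^{-p-1})$, so the coefficient $\chi_p$ of $h$ is $C$. As $h$ satisfies \eqref{eqFlat} and $\partial_u$ is injective on $\cS_0$, its coefficient $\chi_{j_*}$ is $y$.

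Expanding the diffeomorphism invariance of the Ricci tensor to second order, and using $\Ric'(h')=0$, we get
\[
\Ric''(h)=\Ric''(h')-\Ric'\big(\mathrm{Lie}_\xi h'+\tfrac12\mathrm{Lie}_\xi^2\eta\big).
\]
By \eqref{eqGreen}, terms of the form $k\cdot\Ric'(\cdot)$ do not contribute to $I$. Thus $I(k\cdot\cN_2)=0$, and we conclude with Lemma~\ref{lmCount}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmExistence}]
Polarize $\rho$ and integrate by parts. This gives
\[
\rho(y,\tilde y)=\frac d{du}\rho_1(y,\tilde y)+\sum_ie_i(u)(y,\partial_u^i\tilde y),
\]
where the $e_i(u)$ are continuous bilinear forms on $\Gamma$, polynomial in $u$. Take $y=f(u)y_0$ and $\tilde y=\tilde f(u)\tilde y_0$ with $f,\tilde f\in\cS_0$. By Lemma~\ref{lmVanishing}, the function
\[
\sum_ie_i(u)(y_0,\tilde y_0)\,\tilde f^{(i)}(u)\in\cS_0
\]
is orthogonal to $\cS_0$, so it vanishes. Any finite jet of $\tilde f$ at a point can be prescribed. Hence all $e_i$ vanish, and $\rho=\frac d{du}\rho_1$.

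As $\rho$ involves derivatives of $y$ of order at most $\nu+1$, the quadratic form $\rho_1$ involves only derivatives of order at most $\nu$. By \eqref{eqFlat}, it is a quadratic form in $\chi_p,\dots,\chi_{j_*}$. We define
\[
Q_W=-\frac2{m+2l+4}\Big(\res{\omega^u}+b(C,\chi_{m-1})+\rho_1\Big).
\]
Every step is linear in $W$ and preserves homogeneity, so $Q_W$ has weight $d+l$. By Lemmas~\ref{lmFlux} and~\ref{lmCount}, it is conserved and has the stated form at $u=0$.

It remains to discuss the dependence on $u$. Write $Q_W=\sum_su^sQ^s(z)$. Time translates of solutions are solutions, so
\[
\frac d{du}Q^s(z(u))=-(s+1)Q^{s+1}(z(u)).
\]
Suppose that $w$ has degree $l+2$. By Lemma~\ref{lmSpectrum}(3), the linear part $\Phi_W(\chi_{d+l})$ of $Q^0$ is constant under the linearized evolution. Hence $Q^s$ has no linear part for $s\geq1$.

For $s\geq1$, the weight of $Q^s$ is at most $m+l+1$, and $M$ enters $\beta$, $U$ and $F$ only linearly. Counting weights as in Lemma~\ref{lmCount}, we see that $Q^s$ is a quadratic form in $y,\dots,\partial_u^\nu y$. If $s\geq1$ were the largest index with $Q^s\neq0$, this form would be constant in $u$ for every $y(u)$. That is impossible, since $y$ may vanish on one interval and be arbitrary on another.
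\end{proof}

\section{Action of the Lorentz group on conserved quantities}\label{secLorentz}

From now on $d$ is even, so $p\geq2$ is an integer. Solutions are defined for all $u\in\bR$, and $z_g(u)$ denotes the data of $g$. The Lorentz group is known to act by asymptotic symmetries \cite[Section~IV]{TKS}. We need this action in the following form.

\begin{lemma}\label{lmAction}
The group $O_\uparrow(d-1,1)$ acts on solutions. A coefficient of weight $j$ of $A\cdot g$ at $(u/\kappa(x),\bar Ax)$ is a polynomial of weight $j$ in $u$ and in derivatives of the coefficients of $g$ at $(u,x)$. On the cut $u=0$, the tensors $\chi_j$ transform by \eqref{eqAction}.
\end{lemma}

\begin{proof}
Let $(u_0,r_0,x_0)$ be the retarded coordinates of the point $AX$. They are series in $1/r$ with
\[
u_0=u/\kappa+O(r^{-1}),\qquad r_0=\kappa r+O(1),\qquad x_0=\bar Ax+O(r^{-1}),
\]
and the remainders vanish on $u=0$. We look for series $u'$ and $x'$ with the same limits as $u_0$ and $x_0$ such that
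\[
g^{-1}(du',du')=0,\qquad g^{-1}(du',dx')=0 .
\]
Since $g^{uu}=g^{uA}=0$, the pair $(u_0,x_0)$ satisfies these equations up to $O(r^{-p-2})$. The leading part of their linearization is a non-zero multiple of $\partial_r$. They therefore have a unique solution, found order by order, and
\[
u'-u_0=O(r^{-p-1}),\qquad x'-x_0=O(r^{-p-1}).
\]
Let $r'$ be the area radius of the new spheres. As $C$ is trace-free, $r'=r_0+O(r^{-p})$.

In the coordinates $(u',r',x')$ the metric is again a solution, which we call $A\cdot g$. Uniqueness shows that this defines an action. The construction is local along null infinity and commutes with dilations, which gives the second assertion.

The hypersurface $u=0$ is null for $g$, with generators $x=\mathrm{const}$. On it we thus have $u'=0$, $x'=\bar Ax$ and $r'=\kappa r$. Writing its induced metric $r^2\gamma$ in the new coordinates gives \eqref{eqAction}.
\end{proof}

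A boost does not preserve the cuts $u=\mathrm{const}\neq0$, so the next statement requires an argument. Let $g_{u,z}$ be the solution with zero news and data $z$ at time $u$. Its coefficients are polynomials in time and in $z$.

\begin{proposition}\label{propAction}
Let $Q$ be a conserved quantity of order $J$. There is a conserved quantity $Q^A$ of order $J$ such that, for every solution $g$,
\[
Q^A(0,z_g(0))=Q(0,z_{A\cdot g}(0)).
\]
\end{proposition}

\begin{proof}
Let $R(g)=Q(0,z_{A\cdot g}(0))$. Suppose that $g$ and $\tilde g$ coincide near some time $u_1$. Let $\hat g$ be the solution equal to $g$ before $u_1$ and to $\tilde g$ after $u_1$. Then $A\cdot\hat g$ coincides with $A\cdot g$ at early times and with $A\cdot\tilde g$ at late times. Since $Q$ is conserved, $R(g)=R(\hat g)=R(\tilde g)$.

Define $Q^A(u,z)=R(g_{u,z})$. By Lemma~\ref{lmAction}, the weight $j$ component of the data of $A\cdot g_{u,z}$ at time $0$ is a polynomial of weight $j$ in $(u,z)$. So $Q^A$ is smooth and depends only on data of weight at most $J$.

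Now let $g$ be any solution and $u_1\neq0$. Multiply its news by a cut-off function that vanishes near $u_1$ and equals $1$ for $|u-u_1|\geq\epsilon$, and keep the data at $u_1$. The resulting solution $g_\epsilon$ coincides with $g_{u_1,z_g(u_1)}$ near $u_1$. By \eqref{eqSystem}, its coefficients converge smoothly to those of $g$ near $u=0$ as $\epsilon\to0$. Therefore
\[
Q^A(u_1,z_g(u_1))=R(g_\epsilon)\longrightarrow R(g).
\]
Thus $Q^A(u_1,z_g(u_1))=R(g)$ for $u_1\neq0$, and by continuity for all $u_1$.
\end{proof}

\section{Classification of conserved quantities in even dimensions}\label{secClassification}

The proof of Theorem~\ref{thmClassification} has three steps.
\begin{itemize}
\item We find a Lie algebra of vector fields annihilating all conserved quantities, and compute enough of its leading terms.
\item We use the irreducibility of $\cW_l$ to bound the order of a conserved quantity.
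\item We use the flows of the vector fields to bring the data into a normal form.
\end{itemize}

\subsection{Directions generated by the news}

Let $Q$ be conserved, and put $\cD=\partial_u+\mathcal A$. The data and the news at a given time are arbitrary, so \eqref{eqSystem} gives
\[
\cD Q+Z_\psi Q-\tfrac1{2m}E_{|\psi|^2}Q=0\qquad\text{for all }\psi\in\Gamma .
\]
The three terms have different degrees in $\psi$, so each vanishes. The functions $|\psi|^2$ span $C^\infty(\bS^m)$. Indeed, we may choose finitely many $\psi_i$ with $\sum|\psi_i|^2=1$, and then
\begin{equation}\label{eqSpan}
4f=\sum_i\big(|(1+f)\psi_i|^2-|(1-f)\psi_i|^2\big).
\end{equation}
Hence $Q$ is annihilated by the Lie algebra $\fg$ generated by $\cD$, the $Z_\psi$ and the $E_f$.

These generators lower the weight by $1$, $p$ and $m-1$, respectively. Let $\fg_j$ be the part of $\fg$ that lowers it by $j\geq2$. An element $Y\in\fg_j$ is a polynomial vector field on $\cX$ that does not depend on $u$. Its components of weight less than $j$ vanish, and its component of weight $j$ is the constant $Y(0)$. We put
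\[
\cR_j=\{Y(0):Y\in\fg_j\}\subset\cX_j .
\]
A conserved quantity of order $J$ is invariant under translation by $\cR_J$. Since $\mathcal A(0)=0$, we have $[Y,\cD](0)=d\mathcal A(0)\,Y(0)$, and so
\begin{equation}\label{eqStep}
d\mathcal A(0)\,\cR_j\subset\cR_{j+1}.
\end{equation}

\begin{proposition}\label{propDirections}
\begin{enumerate}
\item $\cR_j=\cX_j$ for $p\leq j\leq m+1$.
\item For $j\geq m+2$, $\cR_j$ contains every tensor orthogonal to the harmonics of degree at most $j-m$.
\item $\cR_{3p}=\cX_{3p}$.
\item For $j>3p$, $\cR_j$ contains the harmonics of degree $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The fields $Z_\psi$ give $\cR_p=\cX_p$. By \eqref{eqStep}, \eqref{eqLinear} and Lemma~\ref{lmSpectrum}(1), we get $\cR_j=\cX_j$ for $j\leq m-2$. For $j=m-1$, the fields $E_f$ give all values of $M$, and Lemma~\ref{lmSpectrum}(2) gives all admissible $\chi_{m-1}$.

For $j=m$, Proposition~\ref{propHierarchy}(4) shows that $[Z_\psi,Z_{f\psi}](0)$ has $\chi_m$-component $0$ and $N$-component $\frac12|\psi|^2Df$. By \eqref{eqSpan}, these span all $1$-forms. Lemma~\ref{lmSpectrum}(2) then gives all divergence-free $\chi_m$.

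For $j=m+1$ we use \eqref{eqLinearN}. The operator $2-m-\Delta$ acts on $\mathsf T_\ell$ as $(\ell+m)(\ell-1)\neq0$, and the range of $\TS D$ is the orthogonal complement of $\ker\divg$. This proves (1). Assertion (2) follows by induction from \eqref{eqStep} and Lemma~\ref{lmSpectrum}(3).

For (3), consider $Y=[E_1,\cD]$, the derivative of $\mathcal A$ in the direction $M=1$. Its $N$-component is a rotation invariant $1$-form, hence zero. By Proposition~\ref{propHierarchy}(3), its other components of weight less than $3p$ vanish, and its component of weight $3p$ is $\frac p4C$. In particular $Y(0)=0$. Therefore $[Z_\psi,Y]\in\fg_{3p}$ takes the value $\frac p4\psi$ at the origin.

Finally, for $j\geq3p$ the operator $\cL_j$ annihilates only the degree $j+1-m\geq p+1>2$. So (4) follows from (3) and \eqref{eqStep}.
\end{proof}

\subsection{Bounding the order}

\begin{proposition}\label{propOrder}
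A conserved quantity depends only on data of weight less than $3p$.
\end{proposition}

\begin{proof}
Let $J>3p$, and write $J=d+l$. Let $\mathcal U$ be the span of the differentials $d_JQ(0,z)$ with respect to $\chi_J$, where $Q$ ranges over the conserved quantities of order $J$ and $z$ ranges over $\cX$. These continuous linear forms vanish on $\cR_J$. By Proposition~\ref{propDirections}(2) and Proposition~\ref{propWeyl}, they are of the form $\Phi_W$ with $W\in\cW_l$. We may thus regard $\mathcal U$ as a subspace of $\cW_l$. By Proposition~\ref{propDirections}(4), it is a proper subspace.

We claim that $\mathcal U$ is Lorentz invariant. Let $z'$ be the data at time $0$ of $A^{-1}\cdot g_{0,z}$. Proposition~\ref{propAction} gives $Q(0,z)=Q^A(0,z')$. By Lemma~\ref{lmAction}, the components of $z'$ of weight less than $J$ do not depend on $\chi_J$, and its component of weight $J$ is $A^{-1}\cdot\chi_J$. Hence
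\[
d_JQ(0,z)\circ A=d_JQ^A(0,z')\in\mathcal U .
\]
The claim now follows from the equivariance in Proposition~\ref{propWeyl}.

Since $\cW_l$ is irreducible, $\mathcal U=0$. So $Q(0,\cdot)$ does not depend on $\chi_J$. The same holds for $Q(u,\cdot)$, because $Q$ is conserved and \eqref{eqSystem} is triangular. By descending induction, $Q$ has order $3p$. By Proposition~\ref{propDirections}(3), it does not depend on $\chi_{3p}$ either.
\end{proof}

\subsection{Normal form of the data}

\begin{proof}[Proof of Theorem~\ref{thmClassification}]
Let $Q$ be conserved. By Proposition~\ref{propOrder} we may work in $\prod_{j<3p}\cX_j$. Note that $d+l<3p$ exactly when $l\leq l_*$. Let $\mathcal Y$ be the finite-dimensional subspace of data whose only non-zero components are the $\chi_{d+l}$ with $0\leq l\leq l_*$, each being a sum of harmonics of degree at most $l+2$.

An element $Y\in\fg_j$ is triangular, so its flow exists for all times. The time-one map fixes the components of weight less than $j$ and translates the component of weight $j$ by $Y(0)$. It preserves $Q(0,\cdot)$ and every $Q_W(0,\cdot)$. Applying such maps successively for $j=p,\dots,3p-1$, and using Proposition~\ref{propDirections}(1),(2), we can move any point into $\mathcal Y$.

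The forms $B_W$ involve only $\chi_p,\dots,\chi_{m-1}$, so they vanish on $\mathcal Y$. There $Q_W(0,\cdot)$ equals $\Phi_W(\chi_{d+l})$. As $W$ runs through bases of the $\cW_l$, these functions are linear coordinates on $\mathcal Y$. Let $f$ be the restriction of $Q(0,\cdot)$ to $\mathcal Y$, written in these coordinates. Then $Q=f((Q_W)_W)$ at $u=0$. Both sides are conserved, so the equality holds for all $u$.

For $d=6$ we have $\mathcal Y=0$, and $Q$ is constant.
\end{proof}

\begin{remark}
The proof also shows that the $Q_W$ are functionally independent as $W$ runs through bases of the $\cW_l$. They are moreover Lorentz covariant. Indeed, $Q_W^A$ is a conserved polynomial of weight $d+l<2d$, so it equals $Q_{W'}$ for some $W'\in\cW_l$. Comparing the terms in $\chi_{d+l}$ gives $W'=A^{-1}_*W$.
\end{remark}

\appendix

\section{The spectrum of the linearized evolution operator}\label{secSpectrum}

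We prove Lemma~\ref{lmSpectrum}. Put $\lambda=\ell(\ell+m-1)$ and $s=j(m-1-j)$. Then
\[
\lambda+s=(\ell+j)(\ell+m-1-j),\qquad s+m=(j+1)(m-j),
\]
and
\[
\cL_j=\tfrac12(2+s-\Delta)+\frac m{s+m}\TS D\divg .
\]

The eigenvalue of $-\Delta$ is $\lambda$ on functions of degree $\ell$. It is $\lambda-1$ on divergence-free vector fields and $\lambda-2$ on $\mathsf T_\ell$, see \cite{RO}. Commuting derivatives on the unit sphere gives the second and third columns of the following table, and the last column follows by substitution.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c}
 &-\Delta&\TS D\divg&\cL_j\\ \hline
\mathsf T_\ell&\lambda-2&0&\frac12(\lambda+s)\\
\mathsf V_\ell&\lambda-m-2&-\frac12(\lambda-m)&\frac12(\lambda+s)\,\frac{j(m-1-j)}{(j+1)(m-j)}\\
\mathsf S_\ell&\lambda-2m&-\frac{m-1}m(\lambda-m)&\frac12(\lambda+s)\,\frac{(j-1)(m-2-j)}{(j+1)(m-j)}
\end{array}
\]

Recall that $j\geq p>1$ and $\ell\geq2$. An eigenvalue therefore vanishes in exactly three cases:
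\begin{itemize}
\item on all $\mathsf S_\ell$, when $j=m-2$;
\item on all $\mathsf V_\ell$, when $j=m-1$;
\item on the harmonics of degree $\ell=j+1-m$.
\end{itemize}
The other eigenvalues grow like $\ell^2$ in absolute value. A tensor is smooth if and only if its harmonic components decay faster than any power of $\ell$. So $\cL_j$ is an automorphism of the orthogonal complement of its kernel in $\Gamma$. Finally, $\ker(\divg\divg)$ is the completed sum of the $\mathsf V_\ell$ and $\mathsf T_\ell$, and $\ker\divg$ is the completed sum of the $\mathsf T_\ell$. The three assertions follow. \qed

\end{document}
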